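# Semialgebraic directed spaces have finite globular models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of directed paths between two points of a closed semialgebraic subset of $\mathbb R^n$ is an absolute neighborhood retract with the homotopy type of a finite complex. No smoothness or genericity is assumed. The proof rests on a Łojasiewicz inequality on the infinite-dimensional convex set of monotone paths. It follows that such a directed space, with finitely many marked states, is weakly equivalent to a finite cellular multipointed $d$-space.

## 1. Introduction

### Presentation

The state space of $n$ concurrent processes is often modelled by a subset $X$ of $\mathbb R^n$. The executions are the *directed paths* of $X$, i.e. the continuous paths with nondecreasing coordinates [7]. Marking a set $S$ of states turns $X$ into a multipointed $d$-space $X_S$.

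Gaucher proved in [9, 10] that multipointed $d$-spaces, Moore flows and flows have Quillen equivalent q-model structures. He also showed that the path spaces of a cellular multipointed $d$-space can be calculated one globular cell at a time. Applying this to $X_S$ requires a cellular model, and the small object argument gives one with uncountably many cells. Which state spaces have a finite model?

In ordinary topology, the triangulation of compact semialgebraic sets provides finite models in abundance. In directed topology, the finiteness results that we know of start from a combinatorial structure. Raussen treated precubical complexes and complements of boxes [17, 18]. Ziemiański treated d-simplicial complexes and precubical sets [20, 21]. Gaucher gave finite globular models of finite precubical sets [11]. We allow arbitrary polynomial constraints between the processes.

**1.1. Theorem.** (Theorems 7.2 and 8.1) *Let $X$ be a closed semialgebraic subset of $\mathbb R^n$.*

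1. *For all $a,b\in X$, the space of directed paths of $X$ from $a$ to $b$ is an absolute neighborhood retract (ANR) and has the homotopy type of a finite CW-complex.*
2. *For every finite $S\subset X$, there is a weak equivalence $Y\to X_S$ of the q-model structure, where $Y$ is a finite cellular multipointed $d$-space without loops.*

In particular, the fundamental category of $X$ has finite hom-sets. To our knowledge, even this is new. Corollary 8.2 gives a metric consequence: for a polyhedral norm, the $L$-Lipschitz paths between two points of a closed semialgebraic set form a space of finite homotopy type, for every $L$.

The usual semialgebraic finiteness theorems do not apply. Triangulations do not respect the order. Moreover, a single compact polyhedron can have path spaces of infinitely many homotopy types (Example 8.3), so one cannot restrict to paths whose complexity is bounded in terms of $X$.

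We follow instead Łojasiewicz's method of retracting a neighborhood onto a zero set [15, 14], applied to the function $\gamma\mapsto\max g\circ\gamma$, where $X=g^{-1}(0)$. The obstructions are extremals, in the sense of Pontryagin's principle with state constraints. They may switch infinitely often, and most of the work consists in excluding them.

Several other ideas are borrowed. Our admissible vectors imitate the derivations of Hardy fields [1]. The induction of Section 3 is modelled on the finiteness principle for Lipschitz selections [8], and is related to Lipschitz stratifications [16, 13]. The cones of Section 5 are logarithmic limit sets [2].

### Outline of the paper

- Section 2 introduces admissible vectors. These are infinitesimal motions along which small quantities do not grow faster than large ones.
- Section 3 extends such a motion from the ends of a monotone chain to all its steps, with an error independent of the number of steps.
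- Section 4 defines extremals and converts this result into an inequality.
- Section 5 extends the inequality to paths crossing many orders of magnitude.
- Section 6 proves that there is no extremal near $X$.
- Section 7 deduces the Łojasiewicz inequality and the first half of Theorem 1.1.
- Section 8 constructs the finite globular model and gives examples.

### Prerequisites

We refer to [6] for valued fields. Multipointed $d$-spaces and flows appear only in Section 8, with the notations of [10].

- $\mathbb R^n$ has the product order, and $u^+$ is the coordinatewise positive part of $u$.
- $\vec P(X)(a,b)$ is the space of directed paths $[0,1]\to X$ from $a$ to $b$, with the uniform topology.
- $C\geq1$ denotes a constant which may change from line to line. It depends only on dimensions, on the finite sets of polynomials involved, and on the data $g,a,b$ of Section 4.
- ${}^*\mathbb R$ is the real line of a $(2^{\aleph_0})^+$-saturated nonstandard universe, and $\operatorname{st}$ is the standard part. Standard results are applied in it by transfer.
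- For $T>0$ in ${}^*\mathbb R$, we write $s=O(T)$, $s=o(T)$ or $s\gg T$ when $s/T$ is finite, infinitesimal or positive infinite respectively.

## 2. Admissible vectors

For a real polynomial $f$ and a vector $v$ at a point $x$, put $v(f)=df_x(v)$. If $f(x)\neq0$, the *rate* of $f$ is $v(f)/f(x)$.

**2.1. Definition.** Let $F$ be a finite set of polynomials, $A>0$ and $0<\varepsilon\leq1$. The vector $v$ is *$(F,A)$-bounded* if $|v(f)|\leq A|f(x)|$ for all $f\in F$. It is *$(F,A,\varepsilon)$-admissible* if moreover
$$\frac{v(f_1)}{f_1(x)}\leq\frac{v(f_2)}{f_2(x)}+A\varepsilon\qquad\text{whenever } f_1,f_2\in F,\quad 0<|f_1(x)|\leq|f_2(x)|.$$

Three remarks will be used freely.

- An $(F,A)$-bounded vector is $(F,2A,1)$-admissible.
- Adding an $(F,A\varepsilon)$-bounded vector to an $(F,A,\varepsilon)$-admissible one gives an $(F,3A,\varepsilon)$-admissible one.
- Two elements of $F$ of comparable size have rates within $A\varepsilon$ of each other, provided $F$ contains suitable constant multiples of them.

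**2.2. Proposition.** *For every finite $F\subset\mathbb R[x,y]$, where $x,y$ are tuples of variables, there are a finite $F'\subset\mathbb R[x]$ and a constant $C$ with the following property. If $v$ is $(F',A,\varepsilon)$-admissible at $x$, then for every $y$ there is $w$ such that $(v,w)$ is $(F,CA,\varepsilon^{1/C})$-admissible at $(x,y)$.*

*Proof.* We can assume that $y$ is one variable and that $A=1$. If the statement fails, saturation gives nonstandard $x,v,y,\varepsilon$ such that $v$ is $(F',1,\varepsilon)$-admissible for every standard $F'$, and no $w$ works for any standard $C$.

Let $\mathfrak m$ be the set of $s$ with $|s|\leq C\varepsilon^{1/C}$ for some standard $C$. It is a convex radical ideal, possibly improper, of the valuation ring of finite elements. Write $s\preceq s'$ if $s-s'$ is bounded above by an element of $\mathfrak m$.

Let $D:K\to{}^*\mathbb R$ be an $\mathbb R$-derivation of a subfield $K\supset\mathbb R$, and put $f^\dagger=Df/f$. Call $D$ *contracting* if $f^\dagger$ is finite for all $f\neq0$, and $f^\dagger\preceq0$ for all finite $f\neq0$. Then $f^\dagger\in\mathfrak m$ for every unit $f$ of the valuation ring. By adding an integer, we get $Df\in\mathfrak m$ for every finite $f$. The vector $v$ defines a contracting derivation of $\mathbb R(x)$.

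• *Algebraic extensions.* Extend $D$ to the real closure of $\mathbb R(x)$. Let $K$ be a maximal intermediate field on which it is contracting. Suppose that every nonzero element of an algebraic extension of $K$ has the form $tu$, where some power of $t$ lies in $K$ and $u$ is a unit with $Du\in\mathfrak m$. Then $D$ is contracting on this extension.

This applies to the henselization of $K$. It has the same value group, and its valuation ring is obtained by localizing after adjoining roots $\alpha$ of polynomials $P$ with finite coefficients and $P'(\alpha)$ a unit. Such a root satisfies $D\alpha\in\mathfrak m$.

It also applies to $K(f^{1/p})$, where $p$ is prime, $f>0$, and the valuation of $f$ is not divisible by $p$. An element of this field is a sum of terms $t$ with distinct valuations and $t^p\in K$. For a finite such term, $(Dt)^p=D(t^p)(t^\dagger)^{p-1}/p\in\mathfrak m$. So it suffices to factor out the largest term.

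Hence $K$ is henselian, with divisible value group and residue field $\mathbb R$. It is therefore real closed. If $y\in K$, then $w=Dy$ gives a contradiction.

• *The transcendental case.* Discard the elements of $F$ which vanish as polynomials in $y$ over $K$, and factor the others over $K(\sqrt{-1})$. Among $0$ and the real parts of their roots $\omega$, let $\theta$ be nearest to $y$. Put $s=y-\theta$. Then $|y-\omega|\geq|s|$ and $|y-\omega|\geq|\theta-\omega|/2$.

So $y-\omega$ equals $s(1-r)$ with $r=(\omega-\theta)/s$, or $(\theta-\omega)(1-r)$ with $r=s/(\omega-\theta)$, where $|r|\leq1$ and $|1-r|\geq1/2$. Thus
$$|f(x,y)|=\alpha_f|s|^{m_f}\prod|1-r|,\qquad 0<\alpha_f\in K.$$
Let $B\subset K$ consist of $1$, the nonzero $|\omega-\theta|$, and the numbers $(\alpha_{f_2}/\alpha_{f_1})^{1/(m_{f_1}-m_{f_2})}$ for $m_{f_1}\neq m_{f_2}$. Choose $\beta_0\in B$ minimizing $|\log(|s|/\beta_0)|$. Extend $D$ to $K(y)$ by $s^\dagger=\beta_0^\dagger$.

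Let $\beta\in B$. If $s/\beta$ is finite, so is $\beta_0/\beta$, and therefore $s^\dagger\preceq\beta^\dagger$. Likewise, $\beta^\dagger\preceq s^\dagger$ if $\beta/s$ is finite.

Put $\rho=\min(|s|/\beta,\beta/|s|)$ and $\rho_0=\min(\beta_0/\beta,\beta/\beta_0)$. Then $\rho^2\leq\rho_0$ and $D\rho_0\in\mathfrak m$, so $\rho(s^\dagger-\beta^\dagger)\in\mathfrak m$. The real and imaginary parts of $(\omega-\theta)/|\omega-\theta|$ are finite elements of $K$. It follows that those of every $Dr$ lie in $\mathfrak m$. Hence
$$f(x,y)^\dagger\in\alpha_f^\dagger+m_fs^\dagger+\mathfrak m.$$
These rates are finite. If $|f_1(x,y)|\leq|f_2(x,y)|$, then $f_1(x,y)^\dagger\preceq f_2(x,y)^\dagger$. This is immediate when $m_{f_1}=m_{f_2}$, and otherwise follows by comparing $s$ with the corresponding element of $B$. So $w=Dy$ gives a contradiction again. ∎

We use resolution of singularities in the following form. Given a finite $F$ and a compact set, there are finitely many *charts* $\varphi$, each analytic near a cube $[0,1]^d$, such that:

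- the sets $\varphi(]0,1]^d)$ cover the compact set;
- for $f\in F$, either $f\circ\varphi=0$, or $f\circ\varphi=y^{m_f}U_f$ with $U_f$ analytic and nowhere zero on the cube;
- the exponents $m_f\in\mathbb N^d$ are totally ordered by the product order.

To obtain them, apply [3, Theorem 4.4 and Lemma 4.7] to the elements of $F$ and their differences. Then cover the preimage of the compact set by coordinate cubes, and pass to orthants and their faces.

**2.3. Notation.** For $T$ positive infinite, $\mathfrak m_T$ is the set of $s$ with $|s|\leq e^{-T/C}$ for some standard $C$. A vector is *$T$-admissible for $F$* if it is $(F,A,\varepsilon)$-admissible with $A$ finite and $\varepsilon\in\mathfrak m_T$.

**2.4. Lemma.** *Let $x=\varphi(y)$ with $y\in{}^*]0,1]^d$. Let $r\geq0$ be a standard vector with $r_k=0$ whenever $y_k\notin\mathfrak m_T$. Then the image of $-\sum r_ky_k\partial_k$ under $\varphi$ is $T$-admissible for $F$. The rate of $f$ lies in $-\langle m_f,r\rangle+\mathfrak m_T$.*

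*Proof.* The rate of $U_f$ lies in $\mathfrak m_T$. Suppose $0<|f_1(x)|\leq|f_2(x)|$. If $m_{f_1}\geq m_{f_2}$, the required inequality is clear. Otherwise $m_{f_2}-m_{f_1}\geq0$ and $y^{m_{f_2}-m_{f_1}}$ is not infinitesimal, so $\langle m_{f_2}-m_{f_1},r\rangle=0$. ∎

**2.5. Definition.** A *$T$-slope* is an $\mathbb R$-linear map $\lambda:{}^*\mathbb R\to\mathbb R$ with $\lambda(s)=\operatorname{st}(s/T)$ for $s=O(T)$. A vector at $x$ *realizes $\lambda$ on $F$* if it annihilates the $f\in F$ vanishing at $x$, and the rate of every other $f\in F$ lies in $\lambda(\log|f(x)|)+\mathfrak m_T$.

Given finitely many elements $\gg T$, there are $T$-slopes arbitrarily large on all of them. Indeed, their convex hull avoids $0$ in ${}^*\mathbb R/O(T)$. So some linear form on this quotient is positive on them, and we can add a large multiple of it to any $T$-slope.

If $x=\varphi(y)$ and all the numbers $r_k=\lambda(\log(1/y_k))$ are nonnegative, then the vector of Lemma 2.4 realizes $\lambda$ on $F$.

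## 3. Monotone chains

In this section, $z$ is a tuple of parameters with velocity $\dot z$, and $x,x'$ range over $\mathbb R^n$.

**3.1. Theorem.** *For every finite $F\subset\mathbb R[z,x,x']$, there are a finite $F'\supset F$ and a constant $C$ with the following property. Let $q_0\leq\dots\leq q_k$, and let $(\dot z,w,w')$ be $(F',A,\varepsilon)$-admissible at $(z,q_0,q_k)$. Then there are $(F,CA,\varepsilon^{1/C})$-admissible vectors $(\dot z,w_l,w'_l)$ at $(z,q_{l-1},q_l)$, for $1\leq l\leq k$, such that for every $i$,*
$$\sum_{l=0}^k(w'_l-w_{l+1})_i^+\leq CA\varepsilon^{1/C}(q_k-q_0)_i,$$
*where $w'_0=w$ and $w_{k+1}=w'$.*

Note that $F'$ and $C$ do not depend on $k$, and that only downward jumps of the velocity are counted.

*Proof.* By homogeneity, take $A=1$. Put the polynomials $x'_i-x_i$ in $F'$. A coordinate which is constant along the chain then has $w_i=w'_i$, and can be moved into $z$. So we can use the norm $|u|=\sum_i|u_i|/(q_k-q_0)_i$. It is additive along the chain.

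A *window* $W$ is a run of consecutive steps, from a point $q$ to a point $q'$. Its length is $|W|=|q'-q|$. *Data* on $W$ are velocities at $q$ and $q'$, the velocity $\dot z$ being fixed throughout. A *filling* of these data is a choice of data on each step of $W$. Its *cost* is the sum of the norms of the downward jumps, including those at the two ends.

• *Induced data.* Let $E\subset\mathbb R[z,x,x']$ be finite. There is a finite $\widehat E\supset E$ with the following property. Consider $(\widehat E,1,\varepsilon)$-admissible data on $W$, and let $\psi$ be their coordinatewise affine interpolation. On every subwindow, from $y$ to $y'$, they induce $(E,C,\varepsilon')$-admissible data $(u,u')$, where $\varepsilon'=\varepsilon^{1/C}$, such that
$$|u-\psi(y)|\leq C\min(\varepsilon'|W|,\ |y-q|,\ |q'-y|),\tag{3.1}$$
the same holds at $y'$, and
$$-C(y'-y)\leq(u'-\psi(y'))-(u-\psi(y))\leq C\varepsilon'(y'-y).\tag{3.2}$$

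Indeed, apply Proposition 2.2 to $E(z,y,y')$, to the differences of the $i$-th coordinates of $q,y,y',q'$, and to
$$(y_i-q_i)+(q'_i-q_i),\qquad(y'_i-q_i)+(q'_i-q_i),\qquad2(q'_i-q_i).$$
The last three have the same rate as $q'_i-q_i$ up to $C\varepsilon'$. This gives the first bound in (3.1). Comparing the rates of $y'_i-y_i$ and $q'_i-q_i$ gives the upper bound in (3.2). The other bounds follow from boundedness.

• *The induction.* For a finite $G\subset\mathbb R[z,x]$, let $B_G(y)$ be the symmetric convex set of $u$ such that $(0,u)$ is $(G,1)$-bounded at $(z,y)$. Let $s_d^G(y)$ be the supremum of the radii of the $d$-dimensional balls centered at $0$ which it contains. Put $s_0^G=\infty$ and $s_{n+1}^G=0$. We prove the following by descending induction on $d$.

$(P_d)$ *There are finite sets $F_d\supset F$ and $G_d$, and a constant $C_d$, such that if $s_d^{G_d}(q)\geq C_d|W|$, then all $(F_d,1,\varepsilon)$-admissible data on $W$ have a filling by $(F,C,\varepsilon^{1/C})$-admissible data, of cost at most $C\varepsilon^{1/C}|W|$.*

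The theorem is $(P_0)$. If $|W|=0$, we use the given data on every step. This proves $(P_{n+1})$. Assume now $(P_{d+1})$ and $|W|>0$. Put
$$E=\widehat{F_{d+1}}\cup G_{d+1}(z,x)\cup G_{d+1}(z,x'),\qquad F_d=\widehat E,\qquad s=s_{d+1}^{G_{d+1}}.$$
Let $\varepsilon_1$ be the value of $\varepsilon'$ for $E$ and $\varepsilon$, and put $\delta_1=\varepsilon_1^{1/2}$. Let $\varepsilon_2$ be its value for $F_{d+1}$ and $\delta_1$, and put $\delta_2=\varepsilon_2^{1/4}$.

• *Translations.* Let $G_d$ be given by Proposition 2.2 for extending from $(z,q)$ to $(z,q,y,y')$, with the polynomials $E(z,y,y')$, $y_i-q_i$ and $y'_i-y_i$. The set $B_{G_d}(q)$ contains the ball of radius $C_d|W|/2$ of a $d$-dimensional subspace $U$. Let $\pi$ be a projection onto $U$ of norm at most $n$.

By extending an Auerbach basis of $U$, we get for every subwindow $J$ two linear maps $\tau_J,\tau'_J:U\to\mathbb R^n$. The vector $(0,\tau_J\alpha,\tau'_J\alpha)$ is $(E,C|\alpha|/|W|)$-bounded at the ends of $J$, and
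$$|\tau_J\alpha-\alpha|\leq C|\alpha|/C_d,\qquad|\tau'_J\alpha-\tau_J\alpha|\leq C|\alpha||J|/|W|.$$
Here $C$ is independent of $C_d\geq1$. Choose $C_d$ so that $\|\pi\tau_J-\mathrm{Id}_U\|\leq1/2$.

• *Cutting the window.* Cut $W$ into at most $C/\delta_1$ subwindows $V$, each of which is a single step or has length at most $\delta_1|W|$. On the single steps, use the induced data.

For any other $V$, construct a set $Z$ of points as follows. Start with the two ends of $V$. Examine the other points in order of increasing $s$, and add $y$ if $s(y)\leq\delta_2\operatorname{dist}(y,Z)$.

For an added point $y$, the number $s(y)$ is at most $\delta_2$ times the distance from $y$ to either of its neighbors in the final set $Z$. Therefore
$$\sum_{y\text{ added}}s(y)\leq\delta_2|V|,\qquad s(y)\geq\delta_2\operatorname{dist}(y,Z)\quad\text{for all }y\in V.\tag{3.3}$$

• *Matching the data at $Z$.* Let $J_1,\dots,J_m$ be the subwindows of $V$ cut out by $Z$, with first points $y_l$ and induced data $(u_l,u'_l)$. Replace these data by
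$$(v_l,v'_l)=(u_l+\tau_{J_l}\alpha_l,\ u'_l+\tau'_{J_l}\alpha_l).$$
Here $\alpha_1=0$, and $\alpha_{l+1}\in U$ is determined by $\pi(v_{l+1}-v'_l)=0$.

Put $e_l=\pi(v_l-\psi(y_l))$. By (3.1) and (3.2),
$$|e_1|\leq C\varepsilon_1|W|,\qquad|\alpha_l|\leq C(|e_l|+\varepsilon_1|W|),\qquad|e_{l+1}-e_l|\leq C|J_l|(1+|\alpha_l|/|W|).$$
Gronwall's inequality gives $|\alpha_l|\leq C\delta_1|W|$. So the new data are $(E,C,\delta_1)$-admissible.

Consider the jump $r=v_{l+1}-v'_l$ at $y=y_{l+1}$. It satisfies $\pi r=0$ and $|r|\leq C|W|$. The set $C\cdot B_{G_{d+1}}(y)$ contains $r$, and contains $\tau_{J_{l+1}}\alpha$ for $|\alpha|\leq|W|$. Applying $\pi$ shows that $|\alpha|+|tr|\leq C|\tau_{J_{l+1}}\alpha+tr|$ for all real $t$. Hence $B_{G_{d+1}}(y)$ contains a $(d+1)$-dimensional ball of radius $|r|/C$, which means $|r|\leq Cs(y)$. By (3.3), these jumps total at most $C\delta_2|V|$.

Add up these jumps, the upper bounds in (3.2) and the terms $(\tau'_{J_l}-\tau_{J_l})\alpha_l$. At the last point $y'$ of $V$, we obtain
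$$|(v'_m-\psi(y'))^+|\leq C(\varepsilon_1|W|+\delta_2|V|).$$
The next subwindow starts with a velocity within $C\varepsilon_1|W|$ of $\psi(y')$. So all the junctions considered so far cost at most $C(\varepsilon_1/\delta_1+\delta_2)|W|\leq C\delta_2|W|$.

• *Filling a subwindow $J=J_l$.* Cut $J$ into pieces as follows. From a point $y$, go to the last point within distance $(\delta_2/C_{d+1})\operatorname{dist}(y,Z)$, or take one step if that point is $y$ itself. Give each piece the $(F_{d+1},C,\varepsilon_2)$-admissible data induced by $(v_l,v'_l)$. By (3.3), each piece is a single step or can be filled by $(P_{d+1})$.

For each $h\geq0$, at most $C/\delta_2$ cut points lie at distance between $2^{-h-1}|J|$ and $2^{-h}|J|$ from the ends of $J$. By (3.1), the jumps at the cut points total at most
$$\frac C{\delta_2}\sum_h\min(\varepsilon_2,2^{-h})|J|\leq C\delta_2|J|.$$
The total cost is therefore at most $C\varepsilon^{1/C}|W|$. ∎

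## 4. Extremals

Fix a closed semialgebraic $X\subset\mathbb R^n$ and distinct points $a\leq b$ of $X$. A closed semialgebraic set is the zero set of a semialgebraic $C^1$ function [4, Theorem C.11]. By squaring it, we obtain such a function $g\geq0$ with $X=g^{-1}(0)$. Put
$$\mathcal C=\vec P(\mathbb R^n)(a,b),\qquad\chi(c)=e^{-\sqrt{\log(1/c)}}\quad(0<c<1).$$

**4.1. Definition.** An *extremal of level $c$* consists of:

- a path $\gamma\in\mathcal C$;
- an atomless probability measure $\mu$ on $[0,1]$, supported in $\{g\circ\gamma=c\}$;
- an atomless $\mathbb R^n$-valued measure $\zeta$, of total variation at most $c/\chi(c)$;
- a function $\xi:[0,1]\to[0,\infty[^n$ such that $d\xi=-\nabla g(\gamma)\mu-\zeta$ and $\int\xi\cdot d\gamma=0$.

Its *defect* on $I=[t,t']$ is
$$\Lambda(I;\dot c,w,w')=\xi(t')\cdot w'-\xi(t)\cdot w+\dot c\,\mu(I).$$

We have $\Lambda([0,1];\dot c,0,0)=\dot c$. Cut $I$ into intervals $I_l=[t_{l-1},t_l]$, for $1\leq l\leq k$, and put $w'_0=w$ and $w_{k+1}=w'$. Then
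$$\Lambda(I;\dot c,w,w')=\sum_{l=1}^k\Lambda(I_l;\dot c,w_l,w'_l)+\sum_{l=0}^k\xi(t_l)\cdot(w_{l+1}-w'_l).\tag{4.1}$$
Since $\xi\geq0$, upward jumps of the velocity contribute positively.

**4.2. Definition.** A *frame* on an interval is a pair $\theta,\kappa\in\mathbb R^n$ such that no $\gamma_j-\theta_j$ changes sign on it. We put
$$d_j=|\gamma_j-\theta_j|,\quad\ell_j=\pm\log d_j,\quad\sigma_j=|\ell_j-\kappa_j|,\quad\eta_j=\xi_jd_j,\quad h_j=\eta_je^{\sqrt{\sigma_j}}.$$
The sign is that of $\gamma_j-\theta_j$, so $\ell_j$ is nondecreasing. Where $d_j=0$, we put $\sigma_j=\infty$ and $h_j=0$. Then $h_j$ is continuous. The index $j$ is *moving* if $d_j$ is not identically zero.

**4.3. Proposition.** *There are a finite $F_0\subset\mathbb R[c,\theta,x,x']$, containing all $x_j-\theta_j$ and $x'_j-\theta_j$, and a constant $C$ with the following property. Consider an extremal and a frame on $I=[t,t']$. Let $B\subset\{1,\dots,n\}$, an integer $l\geq1$ and $H>0$ be such that $\sigma_j\geq l$ and $h_j\leq H$ on $I$ for all $j\in B$. Put $\Delta=\gamma(t')-\gamma(t)$. If $(\dot c,\dot\theta,w,w')$ is $(F_0,A,\varepsilon)$-admissible at $(c,\theta,\gamma(t),\gamma(t'))$, then*
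$$\Lambda(I;\dot c,w,w')\geq-CA\Big[\varepsilon^{1/C}\Big(|\zeta|(I)+\sum_{j\notin B}\Delta_j\max_I\xi_j\Big)+l^{|B|}e^{-\sqrt l}H\Big].$$

*Proof.* Take $A=1$. We use induction on $|B|$, enlarging $F_0$ at each stage.

• *The case $B=\varnothing$.* The graph of $g$ is a finite union of open subsets of nonsingular loci of algebraic sets. Let $F$ contain generators of their ideals. A bounded vector $(\dot c,w)$ at a point of the graph is then tangent to it, so $\dot c=\nabla g\cdot w$.

Put also in $F$ the polynomials $x'_j-x_j$, $x_j+N$, $1$ and $2N$, with $N$ large. At a point of the box $[a,b]$, an $(F,1,\varepsilon)$-admissible vector then has $\|w\|\leq C\varepsilon$.

Take a fine subdivision of $I$ in which every interval of positive $\mu$-measure begins in the support of $\mu$. Apply Theorem 3.1 to its image under $\gamma$. The defect on the $m$-th interval is
$$\xi(t_m)\cdot(w'_m-w_m)+\int_{I_m}(\dot c-\nabla g(\gamma)\cdot w_m)\,d\mu-w_m\cdot\zeta(I_m).$$
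The sum of the first terms is bounded in absolute value by $C$ times a Riemann sum for $\int_I\xi\cdot d\gamma=0$. The sum of the second terms tends to $0$ with the mesh, by continuity of $\nabla g$. The sum of the third terms is bounded by $C\varepsilon^{1/C}|\zeta|(I)$. We conclude by (4.1) and the bound on downward jumps.

• *The inductive step.* The functions $\sigma_j$ with $j\in B$ are monotone on $I$. Let $m_0\geq l$ be a large integer. The times at which all of them are at least $m_0$ form an interval, which we call the piece of level $m_0$. Cut the rest of $I$ according to the level $m=\min_{j\in B}\lfloor\sigma_j\rfloor$ and the first index $i$ attaining it. This gives at most $n$ intervals of each level $m$, with $l\leq m<m_0$.

On such a piece, $d_i$ varies by a factor at most $e$. So $\max\xi_i$ times the increment of $\gamma_i$ is at most $Ce^{-\sqrt m}H$. For $m_0$ large, the same holds on the piece of level $m_0$, with any $i\in B$, because there $d_i\leq e^{|\kappa_i|-m_0}$.

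Apply Theorem 3.1 to the chain of cut points, in the coordinates outside $B$, with parameters $(c,\theta)$. On each piece, extend the resulting vector to the coordinates in $B$ by Proposition 2.2. With $F_0$ large enough, the induction hypothesis applies to this piece, with $B\setminus\{i\}$ and $m$ in place of $B$ and $l$.

The jumps in the coordinates outside $B$ are bounded by Theorem 3.1. For $j\in B$, the velocities at a cut point are within $Cd_j$ of $\dot\theta_j$. So the jump costs at most $C\eta_j\leq Ce^{-\sqrt m}H$. We conclude by (4.1), since
$$\sum_{m\geq l}m^{|B|-1}e^{-\sqrt m}\leq Cl^{|B|}e^{-\sqrt l}.\qquad∎$$

## 5. Estimates on a logarithmic scale

In this section we fix an internal extremal, and a frame on an interval with $\theta$ finite. Put $z=(c,\theta)$.

For a set $J$ of moving indices, let $F_J\subset\mathbb R[z,x_J,x'_J]$ be given by Proposition 2.2 for $F_0$. Add to it $x_j-\theta_j$, $x'_j-\theta_j$ and their triples, for $j\in J$. Let $F_z\subset\mathbb R[z]$ be given by Proposition 2.2 for all the $F_J$.

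Take charts for $F_J\cup F_z$ over a large standard box. Keep those on which no $x_j-\theta_j$ with $j\in J$ vanishes identically, and on which an element of $F_z$ vanishes identically if and only if it vanishes at $z$. For such a chart and a set $\Sigma$ of its coordinates, consider the polyhedral cone
$$\{(-\langle m_f,r\rangle)_f\ :\ r\geq0,\ \operatorname{supp}r\subset\Sigma\}.\tag{5.1}$$
Here $f$ runs over the $x_j-\theta_j$ with $j\in J$, and over the elements of $F_z$ not vanishing at $z$.

Define this cone by finitely many linear inequalities. Substitute $\log|f(z)|$ for the coordinate $f\in F_z$, and $\log d_j=\pm\ell_j$ for the coordinate $x_j-\theta_j$. Each inequality becomes $L(\ell)\geq0$, where $L(\ell)=L_0(\ell)+L(0)$ and $L_0$ is a standard linear form.

These finitely many affine functions $L$, together with the $\ell_j-\kappa_j$ for $j$ moving, are the *walls* of the frame. Choose a standard $R$ bounding every $|L_0|$ on $[-9,9]^n$.

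**5.1. Definition.** Let $T$ be positive infinite. A pair $(\lambda,\dot z)$ is *$T$-adapted* if:

- $\lambda$ is a $T$-slope;
- $\lambda(L(\kappa))>R$ for every wall with $L(\kappa)\gg T$;
- $\dot z=(\dot c,\dot\theta)$ realizes $\lambda$ on $F_z$.

Fix such a pair. Let $H\geq c/\chi(c)$ bound all the $h_j$ on the interval under consideration. A quantity is *negligible* if its absolute value is at most $T^ke^{-3\sqrt T}H$ for some standard $k$. The elements of $\mathfrak m_TH$ are negligible, and so is $\eta_j(t)$ when $\sigma_j(t)\geq9T$. We write $\gtrsim$ for an inequality up to a negligible quantity.

For a standard $p\in\mathbb R^n$, put $v^p(t)=(\dot\theta_j+p_jd_j(t))_j$, and abbreviate
$$\Lambda(I;p,p')=\Lambda(I;\dot c,v^p(t),v^{p'}(t')).$$
For $j$ moving, let $p(t)_j$ be $\lambda(\kappa_j)$ plus the standard part of the truncation of $(\ell_j(t)-\kappa_j)/T$ to $[-9,9]$. For the other $j$, put $p(t)_j=0$. Then $p(t)$ is nondecreasing in $t$, and $p(t)_j=\lambda(\ell_j(t))$ when $\sigma_j(t)\leq9T$. For a wall $L$, put $L^\lambda(p)=L_0(p)+\lambda(L(0))$.

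A *phase* is an interval on which, for some set $J$, we have $\sigma_j\leq9T$ for $j\in J$ and $\sigma_j\geq9T$ for $j\notin J$. Every interval can be cut into at most $2n+1$ phases. A *block* is a subinterval of a phase on which each $\ell_j$ with $j\in J$ varies by at most $1$. Every phase can be cut into $O(T)$ blocks.

**5.2. Lemma.** *For each block $I=[t,t']$ there is a set $\mathcal L$ of walls, involving only the coordinates in $J$, with the following properties. Put $\Pi=\{p\in\mathbb R^n:L^\lambda(p)\geq0\text{ for all }L\in\mathcal L\}$.*

1. *$p(t)\in\Pi$.*
2. *If $s$ lies in the phase, $L\in\mathcal L$ and $L^\lambda(p(s))=0$, then $L(\ell(s))=o(T)$.*
3. *$\Lambda(I;p,p)\geq-T^{n+1}e^{-3\sqrt T}H$ for all $p\in\Pi$.*

*Proof.* Write $(z,\gamma_J(t),\gamma_J(t'))=\varphi(y)$ in a chart. Let $\Sigma=\{k:y_k\in\mathfrak m_T\}$, and let $\mathcal L$ be the set of walls of the cone (5.1). Since $\log y_k=o(T)$ for $k\notin\Sigma$, we have $L(\ell(t))\geq-o(T)$ for $L\in\mathcal L$.

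For $s$ in the phase, $L^\lambda(p(s))=\lambda(L(\ell(s)))$ and $|L(\ell(s))-L(\kappa)|\leq RT$. If $L(\kappa)\gg T$, then $L^\lambda(p(s))>0$ because the pair is adapted. Otherwise $L(\kappa)=O(T)$, and $L^\lambda(p(s))=\operatorname{st}(L(\ell(s))/T)$. This proves (1) and (2).

Let $p\in\Pi$. Then the vector with entries $\lambda(\log|f(z)|)$ and $\pm p_j$ lies in the cone (5.1). So Lemma 2.4 gives a vector which is $T$-admissible for $F_J$ and has these rates modulo $\mathfrak m_T$. The rate of $x'_j-\theta_j$ is that of $x_j-\theta_j$ modulo $\mathfrak m_T$, because their values are comparable.

The $z$-component of this vector differs from $\dot z$ by an $(F_z,A)$-bounded vector with $A\in\mathfrak m_T$. Extend this difference by Proposition 2.2, and use it to make the $z$-component equal to $\dot z$. Then extend to the coordinates outside $J$.

We obtain a vector $(\dot z,w,w')$ which is $T$-admissible for $F_0$. The difference $w_j-v^p(t)_j$ lies in $\mathfrak m_Td_j(t)$ for $j\in J$, and is a finite multiple of $d_j(t)$ otherwise. The same holds at $t'$. Assertion (3) follows from Proposition 4.3, with $B$ the complement of $J$ and $l=\lfloor9T\rfloor$, since $\Delta_j\max_I\xi_j\leq eH$ for $j\in J$. ∎

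A standard vector $u$ is *tangent at $s$* if $L_0(u)=0$ for every wall with $L(\ell(s))=o(T)$.

**5.3. Proposition.** *Every interval $I=[t,t']$ has a standard finite subdivision $I_1,\dots,I_m$, with points $s_k\in I_k$, such that*
$$\Lambda(I_k;p(s_k)+u,\ p(s_k)+u)\gtrsim0$$
*for all sufficiently small standard $u$ tangent at $s_k$. In particular, $\Lambda(I;p(t),p(t'))\gtrsim0$.*

*Proof.* It suffices to subdivide a phase. On it, the values of $p$ form a continuous curve, parametrized by $\sum_jp_j$ over a compact real interval.

Only finitely many closed polyhedra $\Pi$ occur. So each point of the curve has a neighborhood meeting only those which contain this point. By Cousin's lemma, we can choose the $I_k$ and the $s_k$ so that $p(I_k)$ lies in this neighborhood of $p(s_k)$.

Cut $I_k$ into $O(T)$ blocks. By Lemma 5.2(1), the polyhedron of each block contains $p(s_k)$. By (2), it contains $p(s_k)+u$. Summing the internal inequality (3) over the blocks gives the first assertion. The second one follows from (4.1) with $u=0$, because $p$ is nondecreasing. ∎

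**5.4. Proposition.** *Suppose that $d_j>0$ on $I=[t,t']$ for all moving $j$, and that:*

(a) *whenever $s\in I$, $j$ is moving and $\sigma_j(s)$ is not $o(T)$, some $u\geq0$ with $u_j>0$ is tangent at $s$;*

(b) *for each moving $j$, the number $\sigma_j(t')/T$ is infinitesimal or infinite;*

(c) *$\sigma_i(t)=T$ for some index $i$.*

*Then $\Lambda(I;p(t),p(t'))\gtrsim\delta\,\eta_i(t)$ for some standard $\delta>0$.*

*Proof.* Only the moving indices matter. Call $j$ *active* at $s$ if $\sigma_j(s)$ is not $o(T)$. Take the subdivision of Proposition 5.3, with cut points $t=t_0,\dots,t_m=t'$.

By summing the vectors of (a), we get $u_k\geq0$, tangent at $s_k$ and positive in the active coordinates. Its other coordinates vanish, because each $\ell_j-\kappa_j$ is a wall. Rescale $u_m,\dots,u_1$ in this order, making each one small, and much smaller than the one rescaled before it.

Put $s_0=t$, $s_{m+1}=t'$, $u_0=u_{m+1}=0$ and $p_k=p(s_k)+u_k$. By (4.1),
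$$\Lambda(I;p(t),p(t'))\gtrsim\sum_{k=0}^m\sum_j\eta_j(t_k)(p_{k+1}-p_k)_j.$$
We examine the coefficient $(p_{k+1}-p_k)_j$.

- If $j$ is inactive at $s_k$ and at $s_{k+1}$, it is zero.
- If $j$ is active at $s_k$ only, then $p(s_{k+1})_j>p(s_k)_j$. So it is positive, because $u_k$ is small.
- If $j$ is active at $s_{k+1}$ and $k<m$, it is positive, because $u_k$ is much smaller than $u_{k+1}$.
- If $j$ is active at $s_{m+1}=t'$, then $\eta_j(t')$ is negligible by (b).

Since $i$ is active at $s_0$, the coefficient of $\eta_i(t)$ is a positive standard number. ∎

## 6. Extremals of small level do not exist

**6.1. Theorem.** *There is $c_0\in\,]0,1[$ such that no extremal has level $c<c_0$.*

Suppose otherwise, and fix an internal extremal of infinitesimal level $c$. We will cover $[0,1]$ by finitely many frames, chosen so that the point where the $h_j$ are largest produces a positive defect which exceeds all the errors.

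Let $M$ be a countable elementary substructure of $({}^*\mathbb R,+,\times,<,\exp,\gamma,\xi)$. An element $x\notin M$ cuts $M$ into two *sides*. A nonempty side is *open* if it has no element nearest to $x$. The *monad* of $x$ is the set of elements outside $M$ which define the same cut.

A positive function on an open side *varies geometrically* if it is monotone near the cut and, starting from any point, it is multiplied or divided by arbitrarily large standard factors as one approaches the cut.

**6.2. Lemma.** *Every $x\notin M$ is of one of the following two types.*

(V) *There is $\theta\in M$ such that $|x-\theta|/d$ is infinitesimal or infinite for every positive $d\in M$.*

(I) *For all $m\in M$ and all standard $N\geq1$, there are elements of $M$ on both sides of $x$ within distance $|x-m|/N$ of $x$. In this case, put $\theta=x$.*

*In both cases, $m\mapsto|m-\theta|$ varies geometrically on each open side. We call $\theta$ a center of $x$.*

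*Proof.* Suppose that (V) fails, and let $m\in M$. There is a positive $d\in M$ with $(x-m)/d$ finite and not infinitesimal. Approximating this ratio by rationals on both sides gives (I).

The last assertion is clear in case (I). In case (V), if $m$ is near the cut, the elements $\theta+N^{\pm1}(m-\theta)$ lie on the same side of $x$ as $m$. ∎

Fix $t_0\in{}^*[0,1]\setminus M$. A *window* now means a closed subinterval of ${}^*[0,1]$ containing $t_0$, with ends in $M$. We extend each side to its convex hull, so that a window consists of its two sides and the monad of $t_0$. If a side is not open, the window is required to end at its extreme element.

**6.3. Proposition.** *There are frames on the two halves into which $t_0$ cuts a window, independent of the window provided it is small enough, such that:*

1. *on each open side, $\sigma_j$ varies geometrically for every moving $j$, and eventually exceeds every standard number;*
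2. *each $h_j$ is zero on the window, or attains its maximum on an open side.*

*Proof.* Fix $j$ and put $x=\gamma_j(t_0)$. If $x\in M$, then the interval $\gamma_j^{-1}(x)$ has its ends in $M$. We take $\theta_j=x$, and $j$ is not moving.

Otherwise, let $\theta_j$ be a center of $x$. It is infinitely close to $x$. By the intermediate value theorem in $M$, the map $\gamma_j$ sends the monad of $t_0$ into that of $x$, and sends each side cofinally into the corresponding side. If a side of $t_0$ has an extreme element $t$, we can take $\theta_j=\gamma_j(t)$, so that $h_j(t)=0$.

We define a second element $x'\notin M$. In case (V), put $x'=\log|x-\theta_j|$. In case (I), let $x'$ realize the cut of $M$ whose upper side consists of the elements exceeding some $\log|x-m|$ with $m\in M$. Let $\vartheta_j$ be a center of $x'$. Choose $\kappa_j=\pm\vartheta_j$ on each half so that $\sigma_j=|\log d_j-\vartheta_j|$.

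Let $t\in M$ approach $t_0$ on an open side. Then $\log d_j(t)$ stays within $1$ of $M$ and approaches the cut of $x'$ from one side. This side is stable under addition of integers. Lemma 6.2 gives (1).

For (2), it suffices to bound $h_j$ on the monad by its value at a point of $M$ in the window. There are three cases.

• *Both $x$ and $x'$ are of type* (V). Then $h_j$ is definable over $M$, so it attains its maximum in $M$.

• *$x$ is of type* (V) *and $x'$ is of type* (I). Then $\eta_j$ attains its maximum at some $m\in M$, and we can assume $\eta_j(m)>0$. For $t$ in the monad, $\log d_j(t)$ lies in the monad of $x'=\vartheta_j$. So $\sigma_j(t)\leq\sigma_j(m)$, and $h_j(t)\leq h_j(m)$.

• *$x$ is of type* (I). Then $\xi_j$ attains its maximum at some $m\in M$. For $t$ in the monad with $d_j(t)>0$, the number $\rho=\log(d_j(m)/d_j(t))$ is at least $1$. Since $\sigma_j(t)\leq\sigma_j(m)+\rho$, we get $h_j(t)\leq h_j(m)e^{\sqrt\rho-\rho}\leq h_j(m)$. ∎

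The next two lemmas are stated for an open left side. They have mirror images on the right, with the same proofs. So does Proposition 5.4, in which one exchanges $t$ and $t'$ and subtracts the vectors $u_k$.

**6.4. Lemma.** *There is a standard $N$ such that the following holds for all $t$ on the left side near the cut. For each moving $j$, there is a standard $u\geq0$ with $u_j>0$ such that $L_0(u)=0$ for all walls with $|L(\ell(t))|\leq\sigma_j(t)/N$.*

*Proof.* Consider a set of walls admitting no such $u$. By Farkas' lemma, a standard linear combination of them has the form $\sum_kr_k\ell_k+\text{constant}$, with $r\geq0$ and $r_j=1$.

Suppose that these walls satisfy the bound at times arbitrarily near the cut. Choose two such times with $\sigma_j(t')\geq2\sigma_j(t)$. All the $\ell_k$ are nondecreasing, so the values of the combination at $t$ and $t'$ differ by at least $\sigma_j(t')/2$. They also differ by at most $C\sigma_j(t')/N$. This is impossible for $N$ large. Since there are finitely many sets of walls, the lemma follows. ∎

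Call a moving index $j$ *slow* if $\sigma_j$ is finite on the left side near the cut. Then $\sigma_j$ increases there, so $\ell_j>\kappa_j$. For every other index, $\sigma_j$ is infinite near the cut.

Write $z=\varphi(y)$ in a chart for $F_z$. Let $E$ be the real span of $1$, the $\kappa_j$, the $\log y_k$, and the $\log|f(z)|$ for $f\in F_z$ with $f(z)\neq0$. Since $E$ has finite dimension, there is a positive infinite $T_0$ such that $s\gg T_0$ for all positive infinite $s\in E$. For every infinite $T\leq T_0$, a linear form on $E$ vanishing on the finite elements extends to a $T$-slope.

Choose such a form $\lambda_0$ which is positive on the infinite $\log(1/y_k)$ and larger than $R$ on the positive infinite $L(\kappa)$. Let $\dot z_0$ be the vector of Lemma 2.4 with $r_k=\lambda_0(\log(1/y_k))$. Then $(\lambda_0,\dot z_0)$ is $T$-adapted for every infinite $T\leq T_0$.

For any pair $(\lambda,\dot z)$, put
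$$\Lambda^0(I;\lambda,\dot z)=\Lambda(I;\lambda(\kappa),\lambda(\kappa)).$$
This is linear in $(\lambda|_E,\dot z)$ and does not involve $T$.

**6.5. Lemma.** *Let $i$ be slow. For $t$ on the left side, put $T=\sigma_i(t)$. Let $t'\geq t$ be the first time at which $\sigma_j\geq9T$ for all slow $j$. If $t$ is near enough to the cut, then*
$$\Lambda^0([t,t'];\lambda_0,\dot z_0)\geq\eta_i(t)-e^{-2\sqrt T}\max\Big(\frac c{\chi(c)},\ \max_j\max_{[t,t']}h_j\Big).$$

*Proof.* By Proposition 6.3(1), the time $t'$ lies on the left side. For $t$ near the cut, the following internal conditions hold:

- $T\leq T_0$ and $t'\leq t_0$;
- $\ell_j(t)\geq\kappa_j$ for $j$ slow;
- $\sigma_j\geq9T$ on $[t,t']$ for $j$ not slow.

Suppose that the inequality fails arbitrarily near the cut. By saturation, it fails at a time $t$ where these conditions hold and $T$ is infinite.

Apply Proposition 5.3 with this $T$, taking for $H$ the maximum in the statement. Every $\eta_j(t')$ is negligible, and so is $\eta_j(t)$ for $j$ not slow. For $j$ slow, $p(t)_j-\lambda_0(\kappa_j)$ is nonnegative, and it equals $1$ for $j=i$. Hence $\Lambda^0([t,t'];\lambda_0,\dot z_0)\gtrsim\eta_i(t)$. This is a contradiction. ∎

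*Proof of Theorem 6.1.* For each $t_0\notin M$, choose a window small enough that Proposition 6.3 and Lemmas 6.4 and 6.5 hold throughout its open sides. We also require on these sides that $\sigma_j\geq1$, and that $\sigma_j$ be infinite for $j$ not slow.

There are only countably many intervals with ends in $M$. By saturation, finitely many of the chosen windows cover ${}^*[0,1]$. Let $H$ be the maximum of $c/\chi(c)$ and of all the $h_j$ on these windows.

• *The global inequality.* Let $T$ be positive infinite, and let $I=[t,t']$ lie in one of the half-windows. Complete $I$ to a standard finite subdivision of $[0,1]$ into intervals, each lying in a half-window.

Consider the point whose coordinates are $c$, the vectors $\theta$ of all the frames, and the values $x$ of $\gamma$ at the subdivision times. Consider the polynomials $c$, $x_j-\theta_j$, $x_j-a_j$, $x_j-b_j$, together with all the sets $F_z$. By the remarks after Definition 2.5, there are a $T$-slope $\lambda$ with $\lambda(\log c)\leq0$, and a vector realizing it on these polynomials, which give a $T$-adapted pair for every frame.

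This vector has velocity zero at $a$ and at $b$. At a subdivision time $s$, replacing its velocity by $v^{p(s)}(s)$, in the frame of either adjacent interval, changes the defect negligibly. By (4.1) and Proposition 5.3,
$$\dot c=\Lambda([0,1];\dot c,0,0)\gtrsim\Lambda(I;p(t),p(t'))\gtrsim0.$$
On the other hand, $\dot c\in(\lambda(\log c)+\mathfrak m_T)c$ and $c\leq H$, so $0\gtrsim\dot c$. Therefore
$$\dot c\quad\text{and}\quad\Lambda(I;p(t),p(t'))\quad\text{are negligible.}\tag{6.1}$$

• *Case 1: $H=c/\chi(c)$.* Take $T=\log(1/c)$. Then $\dot c=-(1+o(1))e^{-\sqrt T}H$. This contradicts (6.1).

In the remaining cases, $H=h_i(t)$ for some $t$ on an open side, by Proposition 6.3(2). We can assume that it is a left side.

• *Case 2: $\sigma_i(t)$ is infinite.* Take $T=\sigma_i(t)$. Each moving $\sigma_j$ varies geometrically, so $\operatorname{st}(\sigma_j/T)\in[0,\infty]$ tends to $0$ or $\infty$ at the cut.

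The conclusion of Lemma 6.4 is an internal condition, because there are finitely many walls. By saturation, there is $t'\in[t,t_0]$ such that this conclusion holds on $[t,t']$, the moving $d_j$ are positive there, and each moving $\sigma_j(t')/T$ is infinitesimal or infinite. Proposition 5.4 gives
$$\Lambda([t,t'];p(t),p(t'))\gtrsim\delta\,\eta_i(t)=\delta e^{-\sqrt T}H.$$
This contradicts (6.1).

• *Case 3: $i$ is slow.* Let $I=[t,t']$ be as in Lemma 6.5, and put $\sigma=\sigma_i(t)$. Then
$$\Lambda^0(I;\lambda_0,\dot z_0)\geq(e^{-\sqrt\sigma}-e^{-2\sqrt\sigma})H.$$
Since $\sigma$ is finite and at least $1$, the right-hand side is a noninfinitesimal multiple of $H$.

Take an infinite $T\leq T_0$ with $9T\leq\sigma_j$ on $I$ for all $j$ not slow. For every $T$-adapted pair, $p(s)_j=\lambda(\kappa_j)$ on $I$ when $j$ is slow. So $\Lambda(I;p(t),p(t'))$ and $\Lambda^0(I;\lambda,\dot z)$ differ negligibly.

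Let $(\lambda,\dot z)$ be the pair used in the global inequality. For a large standard $\rho$, extend $\rho\lambda|_E-\lambda_0$ to a $T$-slope. Together with $\rho\dot z-\dot z_0$, it forms a $T$-adapted pair. Proposition 5.3 and linearity give
$$\rho\,\Lambda^0(I;\lambda,\dot z)\gtrsim\Lambda^0(I;\lambda_0,\dot z_0).$$
This contradicts (6.1). ∎

## 7. A Łojasiewicz inequality for directed paths

The set $\mathcal C$ is closed and convex in the Banach space of continuous paths. Put $G(\gamma)=\max g\circ\gamma$. Then $\vec P(X)(a,b)=G^{-1}(0)\subset\mathcal C$.

**7.1. Theorem.** *Let $\gamma\in\mathcal C$ with $0<G(\gamma)=c<c_0$. There are $\tilde\gamma\in\mathcal C$ and $k>0$ such that $V=k(\tilde\gamma-\gamma)$ satisfies*
$$\|V\|_\infty\leq\chi(c),\qquad\nabla g(\gamma(t))\cdot V(t)<-c\quad\text{whenever }g(\gamma(t))=c.$$

*Proof.* Let $\mathcal V$ be the convex cone generated by $\mathcal C-\gamma$, and let $K=\{g\circ\gamma=c\}$. Suppose that there is no such $V$. The functions $\nabla g(\gamma)\cdot V+c$ on $K$, for $V\in\mathcal V$ with $\|V\|_\infty\leq\chi(c)$, then form a convex set disjoint from the open cone of negative functions. Separation gives a probability measure $\mu$ on $K$ such that
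$$\int\nabla g(\gamma)\cdot V\,d\mu\geq-\frac c{\chi(c)}\|V\|_\infty\qquad\text{for all }V\in\mathcal V.$$
By the Hahn–Banach sandwich theorem, there is a vector measure $\zeta$ of total variation at most $c/\chi(c)$ such that $\nu=\nabla g(\gamma)\mu+\zeta$ is nonnegative on $\mathcal V$. The elements of $\mathcal V$ vanish at $0$ and $1$, so we can discard any atoms of $\zeta$ there.

Put $\xi_j(t)=k_j-\nu_j([0,t])$, with the constant $k_j$ chosen so that $\inf\xi_j=0$. Integration by parts gives $\int\xi\cdot d\gamma\leq\int\xi\cdot d\tilde\gamma$ for all $\tilde\gamma\in\mathcal C$. By right continuity of $\xi$, the right-hand side can be made arbitrarily small. So $\int\xi\cdot d\gamma=0$.

At each atom of $\mu+|\zeta|$, insert a pause of $\gamma$ whose length is the mass of the atom, and spread the atom uniformly over it. Then $\xi$ is interpolated linearly and remains nonnegative. After rescaling time, we have an extremal of level $c$. This contradicts Theorem 6.1. ∎

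A path of $\vec P(X)(a,b)$ is *natural* if the sum of its coordinates is affine. The natural paths form the *trace space* $\vec T(X)(a,b)$, which is compact by Ascoli's theorem.

Every $\gamma\in\vec P(X)(a,b)$ factors uniquely as $\gamma^\natural\circ\phi_\gamma$, with $\gamma^\natural$ natural and $\phi_\gamma$ a nondecreasing surjection of $[0,1]$. Both factors depend continuously on $\gamma$. Interpolating linearly between $\phi_\gamma$ and the identity shows that $\vec T(X)(a,b)$ is a deformation retract of $\vec P(X)(a,b)$. This is Raussen's naturalization [17]; see also [12].

**7.2. Theorem.** *Let $X\subset\mathbb R^n$ be closed and semialgebraic, and let $a,b\in X$. Then $\vec P(X)(a,b)$ is an ANR and $\vec T(X)(a,b)$ is a compact ANR. Both have the homotopy type of a finite CW-complex.*

*Proof.* We can assume $a\leq b$ and $a\neq b$. Let $U=\{0<G<c_0\}\subset\mathcal C$. For $\gamma\in U$, take $k$ and $\tilde\gamma$ from Theorem 7.1. For $\beta$ near $\gamma$, the vector $V=k(\tilde\gamma-\beta)$ satisfies
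$$\|V\|_\infty\leq2\chi(G(\beta)),\qquad\nabla g(\beta(t))\cdot V(t)\leq-G(\beta)\quad\text{whenever }g(\beta(t))=G(\beta).$$

These conditions are convex in $V$. A locally Lipschitz partition of unity therefore gives a locally Lipschitz field on $U$ satisfying them. It has the form $V(\beta)=k(\beta)(\Phi(\beta)-\beta)$, with $k(\beta)>0$ and $\Phi(\beta)\in\mathcal C$. Its flow exists locally in $\mathcal C$: apply Picard iteration to the variation of constants formula, which is a convex combination of points of $\mathcal C$.

Along a trajectory, the right derivative of $G$ is the maximum of $\nabla g(\beta(t))\cdot V(t)$ over the $t$ with $g(\beta(t))=G(\beta)$. It is therefore at most $-G$. So a trajectory starting at level $c$ has length at most
$$\int_0^\infty2\chi(ce^{-s})\,ds=2\int_{\log(1/c)}^\infty e^{-\sqrt s}\,ds.$$
This is finite and tends to $0$ with $c$.

Thus every trajectory converges, in finite or infinite time, to a point of $G^{-1}(0)$. By the same bound, the limit map is a continuous retraction of $\{G<c_0\}$ onto $\vec P(X)(a,b)$.

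A convex subset of a normed space is an absolute retract [5]. Open subsets and retracts of an ANR are ANRs. So $\vec P(X)(a,b)$ and $\vec T(X)(a,b)$ are ANRs. By West's theorem [19], a compact metric ANR has the homotopy type of a finite complex. ∎

## 8. From semialgebraic sets to finite globular complexes

For a finite $S\subset X$, let $X_S$ be the multipointed $d$-space with underlying space $X$ and set of states $S$, whose execution paths are the nonconstant directed paths between states. The spaces $X$ and $\vec P(X)(a,b)$ are metrizable and locally path-connected, hence $\Delta$-generated. Therefore $\mathbb P^{\mathcal G}_{a,b}X_S=\vec P(X)(a,b)$ for $a\neq b$.

We use three facts from [10].

- A map $\mathrm{Glob}^{\mathcal G}(Z)\to Y$ sending the states to $a,b$ is the same as a map $Z\to\mathbb P^{\mathcal G}_{a,b}Y$ (Proposition 4.13).
- The categorization functor $cat$ takes a cell attachment to a cellular multipointed $d$-space to the corresponding cell attachment of flows (Corollary 8.12).
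- For $Y$ cellular, $\mathbb P^{\mathcal G}_{a,b}Y\to\mathbb P_{a,b}\,cat(Y)$ is a weak homotopy equivalence. By Corollary 7.5 and Theorem 8.11, it comes from the unit, at a cofibrant object, of the Quillen equivalence of [9, Theorem 10.9].

**8.1. Theorem.** *Let $X\subset\mathbb R^n$ be closed and semialgebraic, and let $S\subset X$ be finite. There is a weak equivalence $Y\to X_S$, where $Y$ is a finite cellular multipointed $d$-space without loops. Consequently, the derived categorization of $X_S$ is weakly equivalent to a finite cellular flow.*

*Proof.* Consider a finite cellular $Y$ with a map to $X_S$ which is the identity on states. It has no loops.

Attaching a globular cell from $a$ to $b$ changes $\mathbb P_{u,v}\,cat(Y)$ only if $u\leq a$ and $b\leq v$. An execution path crosses the new cell at most once. So the change is a pushout along
$$\overline{\mathbb P}_{u,a}\times\mathbf S^{k-1}\times\overline{\mathbb P}_{b,v}\subset\overline{\mathbb P}_{u,a}\times\mathbf D^k\times\overline{\mathbb P}_{b,v}.$$
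Here $\overline{\mathbb P}_{u,a}$ is a point if $u=a$, and is $\mathbb P_{u,a}\,cat(Y)$ otherwise. By induction, all the path spaces of $Y$ are weakly equivalent to finite complexes.

Start with $Y=S$. Treat the pairs $a\leq b$ of distinct states in order of increasing $\sum_j(b_j-a_j)$.

For the current pair, choose a weak equivalence $K\to\mathbb P^{\mathcal G}_{a,b}Y$ from a finite complex. By Theorem 7.2 and the mapping cylinder construction, the composite $K\to\vec P(X)(a,b)$ extends to a weak equivalence $K'\to\vec P(X)(a,b)$, where $K'$ is obtained from $K$ by attaching finitely many cells.

The first of these cells determines a globular cell from $a$ to $b$, and hence a factorization $Y\to Y'\to X_S$. By left properness of spaces, the composite
$$K\cup\mathbf D^k\longrightarrow\mathbb P^{\mathcal G}_{a,b}Y'\longrightarrow\mathbb P_{a,b}\,cat(Y')=\mathbb P_{a,b}\,cat(Y)\cup\mathbf D^k$$
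is a weak equivalence. So is its first map, by the two-out-of-three property. Repeating this for the other cells makes the map on $(a,b)$-path spaces a weak equivalence.

The pairs treated earlier are unaffected. After the last pair, $Y\to X_S$ is a weak equivalence, and $cat(Y)$ is the required flow. ∎

Theorem 7.2 also has a consequence which does not mention any order.

**8.2. Corollary.** *Let $Z\subset\mathbb R^m$ be closed and semialgebraic, and give $\mathbb R^m$ a norm whose unit ball is a polytope. For every $L>0$, the space of $L$-Lipschitz paths $[0,1]\to Z$ between two given points is a compact ANR of finite homotopy type.*

*Proof.* Write the norm as $\max_kf_k$, for a finite symmetric family of linear forms. The set
$$X=\{(Lt+f_k(y))_k\ :\ t\in\mathbb R,\ y\in Z\}$$
is closed and semialgebraic. Its natural directed paths from $t=0$ to $t=1$ correspond exactly to the $L$-Lipschitz paths of $Z$. ∎

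We end with two examples showing the limits of Theorem 1.1.

**8.3. Example.** *Infinitely many homotopy types can occur in one space.* Consider the compact polyhedron
$$X=\{(t+y_1,\ t-y_1,\ t+y_2,\ t-y_2)\ :\ 0\leq t\leq1,\ \|y\|_\infty=t/2\},$$
which is a cone over a square. A path $t\mapsto y(t)$ in it is directed if and only if it is $1$-Lipschitz for $\|\cdot\|_\infty$.

Let $u$ be an $8$-periodic unit-speed parametrization of the boundary of $[-1,1]^2$. The path $y(t)=(t/2)u(s(t))$ is directed whenever $|s'(t)|\leq1/t$. Fix one ray of the cone, and take its points with $t=\varepsilon$ and $t=1$. Directed paths between them avoid the apex, and realize every winding number $k$ with $8|k|\leq\log(1/\varepsilon)$. So the number of components of $\vec P(X)(a,b)$ is unbounded as $a$ varies.

**8.4. Example.** *Closedness is necessary.* Apply the construction of Corollary 8.2 to $Z=\mathbb R^2\setminus\{0\}$, with the sup norm and $L=3$. A $3$-Lipschitz loop at $(1,0)$ can approach the origin and wind around it any number of times. So the resulting semialgebraic set has a directed path space with infinitely many components.
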